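\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}

\title{The $\delta$-invariants of Fano 3-folds of Picard rank 3 and degree 22}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{The ground field is $\mathbb{C}$.}

\begin{document}

\begin{abstract}
We compute the $\delta$-invariant of every smooth Fano 3-fold of Picard rank 3 and degree 22.
It equals $\frac{22}{19}$, $\frac{88}{79}$, $\frac{88}{81}$ or $\frac{440}{419}$, depending on the singular fibers of a del Pezzo fibration.
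\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth quartic elliptic curve $C\subset\mathbb{P}^3$ and a line $L$ disjoint from it, and denote by $\pi\colon X\to\mathbb{P}^3$ the blow up of $L\cup C$.
These 3-folds form the Mori--Mukai family 3.6, which consists of all smooth Fano 3-folds of Picard rank 3 and degree 22.
The planes through $L$ give a quintic del Pezzo fibration $\sigma\colon X\to\mathbb{P}^1$.
Together with the quadrics through $C$, they give a conic bundle $\eta\colon X\to\mathbb{P}^1\times\mathbb{P}^1$.

K-stable members of this family were found in \cite[Lemma 5.73]{Book}.
Cheltsov then proved the following result, and expressed the expectation that its hypothesis is superfluous.

\begin{theorem}[\cite{Cheltsov}]
\label{theorem:Cheltsov}
If the singular locus of each singular fiber of $\sigma$ is a single point of type $\mathbb{A}_1$ or $\mathbb{A}_2$, then $X$ is K-stable.
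\end{theorem}

For the related family 3.11, the K-moduli space is described in \cite{CKSZ}.

K-stability follows from the inequality $\delta(X)>1$, see \cite{FujitaOdaka,BlumJonsson}. Here
$$
\delta(X)=\inf_{P\in X}\delta_P(X),\qquad \delta_P(X)=\inf_{\bF}\frac{A_X(\bF)}{S_X(\bF)},\qquad
S_X(\bF)=\frac{1}{22}\int_0^\infty\mathrm{vol}(-K_X-u\bF)du,
$$
where $\bF$ runs over the prime divisors over $X$ whose center contains $P$, and $A_X$ is the log discrepancy.
We find the exact value of $\delta(X)$ for every member of the family.

The projection from $L$ is a cover $C\to\mathbb{P}^1$ of degree four with ramification divisor of degree eight.
So there are between one and eight planes $\Pi\supset L$ tangent to $C$, and they correspond to the singular fibers of $\sigma$.
To each of them we attach a number $\delta_\Pi$ and a subset $Z_\Pi$ of the corresponding fiber:
\begin{center}
\renewcommand\arraystretch{1.5}
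\begin{tabular}{|c|c|c|c|}
\hline
multiplicities of $\Pi\cap C$ & singularities of the fiber & $\delta_\Pi$ & $Z_\Pi$\\
\hline\hline
$(2,1,1)$ & $\mathbb{A}_1$ & $\frac{22}{19}$ & the singular point\\ \hline
$(3,1)$ & $\mathbb{A}_2$ & $\frac{88}{79}$ & the singular point\\ \hline
$(2,2)$ & $2\mathbb{A}_1$ & $\frac{88}{81}$ & the line through the two singular points\\ \hline
$(4)$ & $\mathbb{A}_3$ & $\frac{440}{419}$ & the singular point\\ \hline
\end{tabular}
\end{center}

\begin{theorem}
\label{theorem:main}
For every smooth Fano 3-fold $X$ of Picard rank 3 and degree 22, one has
$$
\delta(X)=\min_\Pi\delta_\Pi.
$$
Moreover, $\delta_P(X)=\delta(X)$ if and only if $P\in Z_\Pi$ for a plane $\Pi$ that attains this minimum.
\end{theorem}

All four values occur, for every $C$. Indeed, all four types of planes exist, and the last three form a subset of dimension one in the dual space.
So it suffices to take a plane of the required type and a general line $L$ in it.

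\begin{corollary}
Every smooth Fano 3-fold $X$ of Picard rank 3 and degree 22 satisfies the sharp inequalities $\frac{440}{419}\leqslant\delta(X)\leqslant\frac{22}{19}$.
In particular, $X$ is K-stable. The hypothesis of Theorem~\ref{theorem:Cheltsov} holds if and only if $\delta(X)\geqslant\frac{88}{79}$.
\end{corollary}

To prove Theorem~\ref{theorem:main}, we view $X$ as a hypersurface in a toric 4-fold.
A weighted blow up at a point $P$ degenerates $X$ to another hypersurface, and bounds $\delta_P(X)$ in terms of less special points of that hypersurface.
This gives an induction on the type of $P$, in which we must allow singular hypersurfaces.
The inductive step combines the compatible bases of Abban and Zhuang \cite{AbbanZhuang}
with the classical estimate of log canonical thresholds by weighted leading terms, cf. \cite[\S 8]{Kollar}.
The induction starts with the estimates of Appendix~\ref{section:fibers}.
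The Zariski decompositions used there are those of \cite[Appendix A]{Cheltsov}, rewritten so that they apply to singular surfaces uniformly.

\section{The proof}

\subsection{Models}

Choose coordinates such that $L=\{x_2=x_3=0\}$. Let $T$ be the product of $\mathbb{P}^1$ and the blow up of $\mathbb{P}^3$ along $L$. Its Cox ring is
$$
\cR=\mathbb{C}[x_0,x_1,w,y_0,y_1,z_0,z_1],\qquad x_2=wy_0,\quad x_3=wy_1,
$$
where $\deg x_i=H$, $\deg y_i=H_1$, $\deg z_i=H_2$ and $\deg w=H-H_1$.
By a \emph{model} we mean a hypersurface $X\subset T$ given by an irreducible polynomial
$$
f=z_0Q_0+z_1Q_1,
$$
where $Q_0$ and $Q_1$ are quadratic forms in $x_0,\ldots,x_3$.
Irreducibility means that these forms have no common factor and do not both vanish on $L$.
Until Section~\ref{subsection:end}, $X$ is an arbitrary model, possibly non-normal.
Let $\pi\colon X\to\mathbb{P}^3$ be the projection, and set
$$
C=\{Q_0=Q_1=0\}\subset\mathbb{P}^3,\qquad E=\pi^{-1}(C),\qquad R=\{w=0\},\qquad M=H+H_1+H_2.
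$$
Then $M$ is ample, and $M^3=22$ on $X$. Our Fano 3-folds are models, and for them $M=-K_X$.

Let $P$ be a smooth point of $X$, and set $p=\pi(P)$. We always arrange that $y_0(P)=z_1(P)=0$, and write
$$
\Pi=\{x_2=0\},\qquad Q=\{Q_0=0\},\qquad S=X\cap\{y_0=0\},\qquad S'=X\cap\{z_1=0\}.
$$
We call $\Pi\cap Q$ the \emph{conic of $P$}.
We are free to make coordinate changes that preserve $L$ and $\Pi$, and to add a multiple of $Q_0$ to $Q_1$.
We work in one of the affine charts $z_0=y_1=w=1$ and $z_0=y_1=x_1=1$, where we write $y=y_0$ and $z=z_1$.
We say that $P$ is \emph{good} if either $P\notin E$, or $P\notin R$ and the scheme $C$ is smooth at $p$.

Let $V_m$ be the part of $\cR/(f)$ of degree $mM$. A basis $s_1,\ldots,s_N$ of $V_m$ gives the \emph{basis divisor}
$$
D=\frac{176}{mN}\sum_{i=1}^N\{s_i=0\}.
$$
The factor $176$ serves to clear denominators.
The \emph{mean} of a valuation $\nu$ is the limit of $\frac{176}{mN}\sum\nu(s_i)$ as $m\to\infty$, where the bases are compatible with the filtration given by $\nu$.
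Let $s(\bF)$ be the mean of $\ord_\bF$, and set
$$
\mu_P=\mu_P(X)=\sup_{\bF}\frac{s(\bF)}{A_X(\bF)},
$$
where the center of $\bF$ contains $P$. For our Fano 3-folds, $\delta_P(X)=176/\mu_P$.

We use inversion of adjunction \cite{Kawakita} and the following three facts.
For a singular model, we apply them on a resolution that does not change the smooth locus.
This is harmless, because $V_m$ has codimension $O(m^2)$ in the space of all sections there.

\begin{enumerate}
\item[(a)] Any two filtrations of $V_m$ have a common compatible basis \cite[\S 3]{AbbanZhuang}.
\item[(b)] If $\mu>\mu_P$ and $m\gg0$, then $(X,\frac{1}{\mu}D)$ is log canonical at $P$ for all basis divisors $D$.
This follows from the uniform estimate $S_m\leqslant(1+\epsilon)S$ for $m\gg 0$ proved in \cite[\S 2]{BlumJonsson}.
\item[(c)] Let $\widehat{X}\to X$ be birational, let $\widehat{P}$ be a smooth point of $\widehat{X}$ over $P$, and let $G$ be a prime divisor smooth at $\widehat{P}$.
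Suppose that no other exceptional divisor contains $\widehat{P}$.
Let $\Gamma$ be either a curve in $G$ smooth at $\widehat{P}$, or the exceptional curve of the blow up of $G$ at $\widehat{P}$.
For a point $O\in\Gamma$ over $\widehat{P}$, let $(b_1,b_2,b_3(O))$ be the mean of the $\mathbb{Z}^3$-valued valuation of the flag $(G,\Gamma,O)$.
By \cite[\S 3]{AbbanZhuang} or \cite[\S 1.7]{Book}, if the center of $\bF$ on $\widehat{X}$ contains $\widehat{P}$, then
\begin{equation}
\label{equation:AZ}\tag{$\bigstar$}
\frac{s(\bF)}{A_X(\bF)}\leqslant\max\Big\{\frac{b_1}{A_X(G)},\frac{b_2}{A_G(\Gamma)},\sup_O b_3(O)\Big\}.
\end{equation}
\end{enumerate}

\subsection{Weights}

Let $\lambda$ assign integer weights to the variables, with $\lambda(y_1)=\lambda(z_0)=0$.
The \emph{initial form} of a polynomial $g$ is its part of the lowest weight, and this weight is denoted by $\lambda(g)$.

\begin{lemma}
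\label{lemma:weights}
Suppose that the initial form $f_0$ of $f$ is irreducible.
Then $\lambda$ induces a valuation of $\cR/(f)$ with graded ring $\cR/(f_0)$, whose mean is
$$
74\big(\lambda(x_0)+\lambda(x_1)\big)+92\lambda(w)+134\lambda(y_0)+104\lambda(z_1)-32\lambda(f).
$$
The same holds for a ring $\cR[u]/(g_1,g_2)$ with $\deg u=\deg g_1=H+H_2$ and $\deg g_2=2H+H_2$,
provided that the initial forms of $g_1$ and $g_2$ generate a prime ideal of height two.
In this case one replaces $\lambda(f)$ by $\lambda(g_2)$, and adds $54(\lambda(u)-\lambda(g_1))$.
\end{lemma}

\begin{proof}
The initial forms are a regular sequence, so they generate the initial ideal. The graded ring is thus a domain, and we get a valuation.
The Hilbert series of $\cR/(f_0)$, refined by weights, is
$$
\big(1-t^{\deg f}q^{\lambda(f)}\big)\prod_\xi\big(1-t^{\deg\xi}q^{\lambda(\xi)}\big)^{-1},
$$
where $\xi$ runs over the variables. Let $h$ be the Hilbert function of $\cR/(f)$.
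Differentiating at $q=1$, we see that the total weight of $V_m$ is
$$
\sum_\xi\lambda(\xi)\sum_{j\geqslant1}h(mM-j\deg\xi)-\lambda(f)\sum_{j\geqslant1}h(mM-j\deg f).
$$
In the second case, $u$ and $g_1$ contribute two more terms of the same shape.

Write $h(m\Delta)\sim v(\Delta)m^3/6$. For $\Delta=aH+bH_1+cH_2$ with $a,b,c\geqslant0$, we have
$$
v(\Delta)=a^3+3a^2b+6a^2c+12abc.
$$
If $b<0$, then $v(\Delta)=v((a+b)H+cH_2)$. If $a<0$ or $c<0$, then $v(\Delta)=0$.
So a variable or an equation of degree $\Delta$ enters the mean with the coefficient $\pm8\int_0^\infty v(M-t\Delta)dt$.
For $\Delta=H$, $H-H_1$, $H_1$, $H_2$, $2H+H_2$, $H+H_2$, this gives $74$, $92$, $134$, $104$, $32$, $54$, respectively.
\end{proof}

Now fix a chart $U\cong\mathbb{A}^4$ containing $P$, and non-negative weights $\lambda$ of its four coordinates.
The remaining variables get weight zero. We assume that the coordinates of positive weight vanish at $P$, that $\lambda(f)>0$,
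and that $f_0$ defines a model $X_0$ which is smooth at $P$.
Then $f_0$ has non-zero derivative at $P$ in some coordinate of weight $\lambda(f)$.
The other three are local coordinates on $X$, and the valuation of Lemma~\ref{lemma:weights} is monomial in them.
Hence it is given by the exceptional divisor $G$ of a weighted blow up, and
$$
A_X(G)=\sum_\xi\lambda(\xi)-\lambda(f).
$$
Let $\Xi$ be the set of points $P'\ne P$ in $X_0\cap U$ whose coordinates of weight zero are those of $P$.
The points of $G$ over $P$ are the $\mathbb{G}_m$-orbits in $\Xi$.
These orbits have $P$ in their closures, so $X_0$ is smooth along $\Xi$.

\begin{lemma}
\label{lemma:induction}
If the center of $\bF$ on the weighted blow up contains the point given by $P'\in\Xi$, then
$$
\frac{s(\bF)}{A_X(\bF)}\leqslant\max\Big\{\frac{s(G)}{A_X(G)},\mu_{P'}(X_0)\Big\}.
$$
Consequently, $\frac{s(G)}{A_X(G)}\leqslant\mu_P\leqslant\max\big\{\frac{s(G)}{A_X(G)},\sup_{P'\in\Xi}\mu_{P'}(X_0)\big\}$.
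\end{lemma}

\begin{proof}
Take $\mu$ larger than the right hand side, and $m\gg0$.
Let $D$ be a basis divisor compatible with $\ord_\bF$ and $\ord_G$.
The initial forms of the basis give a basis divisor $D_0$ on $X_0$. Set
$$
\mathcal{X}=\big\{t^{-\lambda(f)}f(t^\lambda\xi)=0\big\}\subset U\times\mathbb{A}^1.
$$
Rescaling the sections in the same way, we get a divisor $\mathcal{D}$ on $\mathcal{X}$ that restricts to $D_0$ on the central fiber $X_0$.
By (b) and inversion of adjunction, $(\mathcal{X},X_0+\frac1\mu\mathcal{D})$ is log canonical at $P'$.

Remove from $\mathcal{X}$ the locus where all coordinates of positive weight vanish.
The weighted blow up is the quotient of the rest by $\mathbb{G}_m$, which acts with finite stabilizers, and the map to $X$ is $(\xi,t)\mapsto t^\lambda\xi$.
The log pull back of $(X,\frac1\mu D)$ has boundary
$$
\frac1\mu\mathcal{D}+\Big(1-A_X(G)+\frac{\ord_G(D)}{\mu}\Big)X_0.
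$$
The coefficient of $X_0$ is at most $1$, so this pull back is log canonical at $P'$.
Thus $\ord_\bF(D)\leqslant\mu A_X(\bF)$. It remains to let $m\to\infty$.
\end{proof}

Below, $C_0$ denotes the curve $C$ of the model $X_0$.
If $P'$ has coordinates $y$ and $z$, we write its conic in the coordinates $x_0$, $x_1$, $x_3$ of the plane $x_2=yx_3$.

\subsection{Conics that are smooth along $C$}

\begin{proposition}
\label{proposition:smooth}
Suppose that $P$ is good and its conic is smooth. Then $\mu_P\leqslant153$.
Moreover, $\mu_P\leqslant148$ unless $Q$ is a cone and $C$ contains its ruling through $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:conic}, we may assume that $P\in E$, that $Q$ is a cone, and that the ruling through $p$ is tangent to $C$ but not contained in $C$.
Choose coordinates in which $p=[0:0:0:1]$, the vertex is $[0:0:1:0]$, and $x_0=0$ is tangent to $Q$ at $p$.
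For $\lambda(x_0,x_1,y,z)=(4,2,1,2)$, we get
$$
f_0=z_0(x_0x_3+x_1^2)+z_1(\beta x_1x_3+\gamma x_2^2).
$$
Here $\beta\ne0$ as $C$ is smooth at $p$, and $\gamma\ne0$ as $C$ does not contain the ruling.
We have $s(G)=658$ and $A_X(G)=5$.

Every $P'\in\Xi$ is good and has a smooth conic.
Its quadric is smooth if $z\ne0$, and the rulings of the cone $z=0$ are tangent to $C_0\cap U$ only at the origin.
So $\mu_{P'}(X_0)\leqslant148$ by Lemma~\ref{lemma:conic}, and Lemma~\ref{lemma:induction} applies.
\end{proof}

\begin{proposition}
\label{proposition:lines}
Suppose that $P$ is good, and its conic consists of two distinct lines meeting at a point $o\notin C$.
If $P\in R$, assume that neither line is $L$.
Then $\mu_P\leqslant148$, unless $p=o\in L$ and $Q$ is singular at $p$. In the latter case, $\mu_P\leqslant155$.
\end{proposition}

\begin{proof}
Let $\ell$ be a component of the conic through $p$. Lemma~\ref{lemma:line} gives $\mu_P\leqslant146$ except in two cases.

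\emph{Case 1: $Q_1\vert_\ell$ has a double root at $p$.}
Then $p\notin L$. Let $p=[0:0:0:1]$, and let $x_0=0$ be the tangent plane to $Q$ at $p$.
Subtracting a multiple of $Q_0$, we remove the term $x_0x_3$ from $Q_1$.
For $\lambda(x_0,x_1,y,z)=(2,1,2,0)$, we get
$$
f_0=z_0x_0x_3+z_1(\beta x_2x_3+\gamma x_1^2),
$$
where $\gamma\ne0$ since the root is double, and $\beta\ne0$ since $C$ is smooth at $p$.
Here $s(G)/A_X(G)=426/3=142$.
A point $P'\in\Xi$ has $x_0=z=0$ and $(x_1,y)\ne(0,0)$.
Its conic $x_0x_3=0$ has its singular point outside $C_0$, and $\beta yx_3^2+\gamma x_1^2$ does not have a double root at $\pi(P')$.
Since $P'\notin R$, Lemma~\ref{lemma:line} gives $\mu_{P'}(X_0)\leqslant146$.

\emph{Case 2: $p=o\in L$.} We may assume that $p=[0:1:0:0]$, that $Q_1(p)=1$, and that
$$
Q_0=x_0^2+x_3^2+x_2\big(\alpha x_1+l(x_0,x_2,x_3)\big)
$$
for a linear form $l$. The quadric $Q$ is singular at $p$ if and only if $\alpha=0$.
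If $\alpha\ne0$, take $\lambda(x_0,w,y,z)=(1,1,1,2)$. Then
$$
f_0=z_0(x_0^2+x_3^2+\alpha x_1x_2)+z_1x_1^2,\qquad s(G)/A_X(G)=444/3=148.
$$
If $\alpha=0$, take $\lambda(x_0,w,y,z)=(1,1,0,2)$. Then $f_0=z_0Q_0+z_1x_1^2$ and $s(G)/A_X(G)=310/2=155$.

In both cases, a point $P'\in\Xi$ is not in $E$, and its conic is
$$
x_0^2+x_3^2+x_1(\alpha yx_3+zx_1)=0.
$$
This conic does not contain $L$. It is transversal to the line $x_1=0$, so it is reduced and smooth at its points in $C_0$.
If $\pi(P')\in L$ were its singular point, we would have $x_0=w=z=\alpha y=0$, that is, $P'=P$.
Hence $\mu_{P'}(X_0)\leqslant146$ by Lemmas~\ref{lemma:conic} and \ref{lemma:line}.

In both cases, Lemma~\ref{lemma:induction} completes the proof.
\end{proof}

\subsection{Pairs of lines meeting on $C$}
\label{subsection:node}

In this subsection, $P$ is good, and its conic consists of two distinct lines meeting at a point $o\in C\setminus L$.
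We assume that $C$ is smooth at $o$ and contains neither line.

Let $o=[0:0:0:1]$, and let the conic be $x_0x_1=0$.
Since $Q$ is smooth at $o$, we can add multiples of $x_2$ to $x_0$, $x_1$, $x_3$ and rescale $x_3$ to get the first of the equalities
$$
Q_0=x_0x_1+x_2x_3,\qquad Q_1=x_3(\alpha x_0+\alpha'x_1)+\beta x_0^2+\beta'x_1^2+x_2(\cdots).
$$
The second one is obtained by subtracting a multiple of $Q_0$.
None of the pairs $(\alpha,\alpha')$, $(\alpha,\beta)$, $(\alpha',\beta')$ is zero.
Let $k$ be the multiplicity of $\Pi\cap C$ at $o$. Then $k=2$ if $\alpha\alpha'\ne0$, and $k=3$ otherwise.

\begin{proposition}
\label{proposition:off-node}
Suppose that $p\ne o$. Then $\mu_P\leqslant151$ if $k=2$, and $\mu_P\leqslant156$ if $k=3$.
\end{proposition}

\begin{proof}
By symmetry, we may assume that $x_0(p)=0$. We use the chart $x_1=1$.
Then $(w,y,z)$ are local coordinates on $X$, and $P$ lies on the curve $\ell=\{y=z=0\}$.
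Set $l=\alpha'x_3+\beta'x_1$. Fix a divisor $\bF$ whose center contains $P$.

\emph{Step 1.} The weights $\lambda(x_0,w,y,z)=(1,0,1,1)$ give the blow up of $\ell$. Let $G_1$ be its exceptional divisor. Then
$$
f_0=z_0(x_0x_1+x_2x_3)+z_1x_1l,\qquad s(G_1)=280,\qquad A_X(G_1)=2.
$$
Let $P'\in\Xi$ be a point with $y\ne0$. Its quadric $x_1(x_0+zl)+x_2x_3=0$ and its conic are smooth.
If $P'\in E$, then $l(p)=0$, so $P\in E$ and $p\notin L$. It follows that $P'$ is good.
Thus $\mu_{P'}(X_0)\leqslant148$ by Proposition~\ref{proposition:smooth}.

By Lemma~\ref{lemma:induction}, we may therefore assume that the center of $\bF$ contains the point of $G_1$ over $P$ that lies on the strict transform of $S$.
Blow up the intersection of $G_1$ with this strict transform. Call the result $\widehat{X}$, and the new exceptional divisor $G_2$.
Then $\ord_{G_2}$ is monomial with weights $(2,1)$ in $(y,z)$.
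The center of $\bF$ on $\widehat{X}$ meets the fiber $\Phi\cong\mathbb{P}^1$ of $G_2\to\ell$ over $P$.

\emph{Step 2.} Let $\Gamma$ be the section of $G_2\to\ell$ cut out by the strict transform of $S$, and let $O=\Gamma\cap\Phi$.
We claim that the mean $(b_1,b_2,b_3)$ of the flag $(G_2,\Gamma,O)$ satisfies
\begin{equation}
\label{equation:claim}
b_1=436,\qquad 134\leqslant b_2\leqslant156,\qquad b_3\leqslant156,\qquad\text{and if $k=2$, then $b_2=134$ and $b_3\leqslant151$.}
\end{equation}
Expand a section as $\sum h_{ij}(w)y^iz^j$.
Its \emph{leading term} has the least $2i+j$, and then the least $i$. The valuation of the flag is $(2i+j,i,\ord_{w(P)}h_{ij})$.

Introduce a new variable $u=z_0x_0+z_1l$. Then
$$
f=x_1u+x_3(z_0x_2+\alpha z_1x_0)+z_1\big(\beta x_0^2+x_2(\cdots)\big).
$$
Give weight $1$ to $x_0$ and $z_1$, and weight $2$ to $y_0$ and $u$. Up to sign, the initial forms of the two relations are
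$$
g_1=z_0x_0+z_1l,\qquad g_2=x_1u+x_3(z_0x_2+\alpha z_1x_0).
$$
Recall that $\mathcal{B}[u]/(au+b)$ is a domain if $a,b$ is a regular sequence in a domain $\mathcal{B}$.
Since $g_1$ is irreducible, and $g_1$ and $g_2$ remain coprime modulo $x_1$, the ideal $(g_1,g_2)$ is prime of height two.
The same argument works for the other initial ideals below.
In our chart, $\cR[u]/(g_1,g_2)$ becomes $\mathbb{C}[w,y,z]$, so the resulting valuation is $\ord_{G_2}$. Lemma~\ref{lemma:weights} gives
$$
b_1=74+268+104-64+54=436.
$$
For the leading term of any section, we have $i\geqslant\ord_S$ and $i+j\geqslant\ord_{G_1}$.
By (a), this gives $b_2\geqslant s(S)=134$ and $436-b_2\geqslant280$.

Let $b_\infty$ be the mean of $\deg h_{ij}$, taken over bases in which the leading coefficients with given $(i,j)$ have distinct degrees.
Applying (a) to each space of leading coefficients, we get $b_3\leqslant b_\infty$.

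Suppose that $\alpha'=0$. Then $g_1$ and $g_2$ are homogeneous, of weights $0$ and $1$, when $w$ and $u$ have weight $1$ and $y_0$ has weight $-1$.
So the spaces of leading coefficients are spanned by powers of $w$, and
$$
b_\infty-b_2=92-134-32+54=-20.
$$
Thus $b_3\leqslant136$.

Suppose that $\alpha'\ne0$. We refine the grading by the exponent of $y$.
If $\alpha=0$, the relations are already homogeneous for it, with $u$ of weight $1$.
If $\alpha\ne0$, we give weight $1$ to $y_0$ alone. Then $g_2$ gets replaced by $x_1u+\alpha z_1x_0x_3$, and $b_2=134$ by Lemma~\ref{lemma:weights}.
In both cases, we then give weight $-1$ to $w$ and $x_0$, and weight $-2$ to $u$.
This replaces $g_1$ by $z_0x_0+\alpha'z_1x_3$, keeps the second relation, and defines the valuation $-\deg_w$. Hence
$$
b_\infty=92+74-64+54=156.
$$

It remains to improve the bound for $b_3$ when $\alpha\alpha'\ne0$.
In the refined graded ring, we have $x_0=-zl$ and $u=\alpha z^2wl$, where $l=\alpha'w+\beta'$.
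So a monomial $x_0^{n_1}u^{n_2}z_1^{n_3}w^{n_4}y_0^i\cdots$ of degree $mM$ becomes a constant multiple of
$$
w^{n_2+n_4}l^{n_1+n_2}y^iz^j,\qquad j=n_1+2n_2+n_3.
$$
Comparing degrees gives $n_2+n_3\leqslant m$ and $n_4\geqslant i-m$.
Thus every leading coefficient $h_{ij}$ is divisible by $w^{(i-m)_+}$ and by $l^{(j-m)_+}$, where $a_+=\max\{a,0\}$.
Since $i\geqslant\ord_S$ and $j\geqslant\ord_{S'}$, these exponents have means at least $18$ and $5$, by (a) and \eqref{equation:fixed}.
As $P$ is good, one of $w$ and $l$ does not vanish at $P$. Therefore $b_3\leqslant b_\infty-5=151$. This proves \eqref{equation:claim}.

\emph{Step 3.} Take $\mu$ slightly larger than $151$ if $k=2$, and slightly larger than $156$ if $k=3$.
Let $m\gg0$, and let $D$ be a basis divisor compatible with $\ord_\bF$ and with the flag.
Its value $(d,i,r)$ on the flag is close to $(b_1,b_2,b_3)$.
The log pull back of $(X,\frac1\mu D)$ to $\widehat{X}$ has boundary $(\frac d\mu-2)G_2+B$, where
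$$
B=\Big(\frac{\ord_{G_1}(D)}{\mu}-1\Big)\widehat{G}_1+\frac1\mu\widehat{D},
$$
and hats denote strict transforms.
We have $\frac d\mu-2\leqslant1$. Also, $B$ is effective, because $\ord_{G_1}(D)\geqslant\frac d2>\mu$.
By inversion of adjunction, it is enough to show that $(G_2,B\vert_{G_2})$ is log canonical along $\Phi$. Write
$$
B\vert_{G_2}=\frac i\mu\Gamma+a\Phi+\Omega,
$$
where the support of $\Omega$ contains neither $\Gamma$ nor $\Phi$. Then $\frac i\mu\leqslant1$ and $a+(\Omega\cdot\Gamma)_O=\frac r\mu\leqslant1$.
So the pair is log canonical at $O$, and $a\leqslant1$.
Since $K_{\widehat{X}}\cdot\Phi=G_2\cdot\Phi=-1$, we have $B\cdot\Phi=\frac d\mu-1$. As $b_1-b_2\leqslant302<2\mu$, we get
$$
\Omega\cdot\Phi=\frac{d-i}{\mu}-1\leqslant1.
$$
By inversion of adjunction on $\Phi$, the pair is log canonical at the other points of $\Phi$ as well.
Thus $\ord_\bF(D)\leqslant\mu A_X(\bF)$, and we let $m\to\infty$.
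\end{proof}

\begin{proposition}
\label{proposition:node}
Suppose that $p=o$. Then $\mu_P=152$ if $k=2$, and $\mu_P=158$ if $k=3$.
\end{proposition}

\begin{proof}
If $k=2$, take $\lambda(x_0,x_1,y,z)=(1,1,2,1)$. Then
$$
f_0=z_0(x_0x_1+x_2x_3)+z_1x_3(\alpha x_0+\alpha'x_1),\qquad s(G)/A_X(G)=456/3=152.
$$
If $k=3$, we may assume that $\alpha'=0$, and take $\lambda(x_0,x_1,y,z)=(2,1,3,1)$. Then
$$
f_0=z_0(x_0x_1+x_2x_3)+z_1(\alpha x_0x_3+\beta'x_1^2),\qquad s(G)/A_X(G)=632/4=158.
$$
In both cases $C_0\cap U$ is smooth, so every $P'\in\Xi$ is good.
The quadric of $P'$ is smooth, and its conic meets $L$ in two distinct points.
Hence this conic is reduced, and it has no singular point in $L$.
If it is singular, then the coefficient of $z_1$ in $f_0$, evaluated at its singular point, equals $-2\alpha\alpha'z$ for $k=2$ and $3\alpha^2\beta'z^2$ for $k=3$.
So the singular point lies in $C_0$ only if $z=0$, and then $y=0$.

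If $y=z=0$, then Proposition~\ref{proposition:off-node} applies to $P'$, with the same $k$.
Otherwise $\mu_{P'}(X_0)\leqslant148$ by Propositions~\ref{proposition:smooth} and \ref{proposition:lines}.
Now apply Lemma~\ref{lemma:induction}.
\end{proof}

\subsection{Double lines}
\label{subsection:double}

Suppose that the conic of $P$ is $2\ell$ for a line $\ell\ne L$.
Completing the square, we may assume that
$$
\ell=\{x_0=x_2=0\},\qquad Q_0=x_0^2+x_2\big(l(x_1,x_3)+\gamma x_2\big),
$$
where $l$ is linear. Set $g(x_1,x_3)=Q_1\vert_\ell$.
In this subsection, we assume that the binary forms $x_3l$ and $g$ have no common zero. In particular, both are non-zero.

\begin{proposition}
\label{proposition:double}
If $p$ is not a double root of $g$, then $\mu_P=162$.
\end{proposition}

\begin{proof}
Give the weights $1$, $2$, $2$ to $x_0$, $y$, $z$, and weight $0$ to the coordinate on $\ell$. Then
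$$
f_0=z_0(x_0^2+x_2l)+z_1g,\qquad s(G)/A_X(G)=486/3=162,
$$
and $X_0$ is smooth at $P$ by our assumption.
Let $P'\in\Xi$. If $P'\in E$, then $p$ is a simple root of $g$ and is not a root of $x_3l$. So $P'$ is good.
We have $(y,z)\ne(0,0)$, and the conic of $P'$ is
$$
x_0^2+yx_3l+zg=0.
$$
It is reduced and does not contain $L$. It can be singular at a point of $C_0$ only if $y=0$ and $g$ is a square.
In all other cases, $\mu_{P'}(X_0)\leqslant155$ by Propositions~\ref{proposition:smooth} and \ref{proposition:lines}.

By Lemma~\ref{lemma:induction}, it remains to consider the following situation:
$g=x_1^2$, and the center of $\bF$ contains the point $O\in G$ over $P$ with $y=0$.
We use the chart $x_1=1$. The weighted blow up has local coordinates $(x_0,y/x_0^2,w)$ at $O$.
Let $\Gamma\subset G$ be the curve $y/x_0^2=0$, and let $(486,b_2,b_3)$ be the mean of the flag $(G,\Gamma,O)$.
Refining by the exponent of $y$ turns $f_0$ into the irreducible form $z_0x_0^2+z_1x_1^2$. So $b_2=134$ by Lemma~\ref{lemma:weights}.
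This form does not involve $w$. Hence the spaces of leading coefficients are spanned by powers of $w$, and the mean of their exponents is $92$.
Thus $b_3\leqslant92$, and \eqref{equation:AZ} gives $s(\bF)\leqslant162A_X(\bF)$.
\end{proof}

\begin{proposition}
\label{proposition:flex}
If $p$ is a double root of $g$, and $C$ is smooth at $p$, then $\mu_P=\frac{838}{5}$.
\end{proposition}

\begin{proof}
We may assume that $p=[0:0:0:1]$, $g=x_1^2$ and $l(p)=1$. For $\lambda(x_0,x_1,y,z)=(2,1,4,2)$, we get
$$
f_0=z_0(x_0^2+x_2x_3)+z_1(x_1^2+\beta x_0x_3),\qquad s(G)=838,\qquad A_X(G)=5,
$$
where $\beta\ne0$ because $C$ is smooth at $p$.
The curve $C_0\cap U$ is smooth, so every $P'\in\Xi$ is good. The conic of $P'$ is
$$
x_0^2+yx_3^2+z(x_1^2+\beta x_0x_3)=0.
$$
If $y=z=0$, then $x_1(P')\ne0$, and $\mu_{P'}(X_0)=162$ by Proposition~\ref{proposition:double}.
Otherwise the conic is reduced and does not contain $L$.
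Its singular point, if any, is $[x_0:x_1:x_3]=[0:1:0]$ when $z=0$, and $[-\beta z:0:2]$ when $z\ne0$.
This point is not in $C_0$, so $\mu_{P'}(X_0)\leqslant155$ by Propositions~\ref{proposition:smooth} and \ref{proposition:lines}.
Now apply Lemma~\ref{lemma:induction}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
\label{subsection:end}

Let $X$ be a smooth Fano 3-fold as in the introduction.
Then $C$ is smooth, disjoint from $L$, not planar, and contains no lines.
Hence every point of $X$ is good, and its conic is a curve that does not contain $L$.
No quadric through $C$ is singular at a point of $C$.
So the assumptions of Sections~\ref{subsection:node} and \ref{subsection:double} hold whenever the conic has the corresponding shape.

A plane $\Pi\supset L$ is tangent to $C$ at a point $o$ if and only if some quadric through $C$ cuts out on $\Pi$ a conic singular at $o$.
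This conic is a pair of distinct lines when $\Pi$ has type $(2,1,1)$ or $(3,1)$, and a double line when $\Pi$ has type $(2,2)$ or $(4)$.
The fiber of $\sigma$ is the blow up of $\Pi$ along $\Pi\cap C$. Its singular point over $o$ is the point that has this conic as its conic.
By Propositions~\ref{proposition:node}, \ref{proposition:double} and \ref{proposition:flex}, for $P\in Z_\Pi$ we have
$$
\mu_P=152,\quad 158,\quad 162,\quad \tfrac{838}{5}
$$
for the four types of $\Pi$, respectively. In each case, $\delta_P(X)=176/\mu_P=\delta_\Pi$.

Now suppose that $P$ lies in no $Z_\Pi$.
By Propositions~\ref{proposition:smooth}, \ref{proposition:lines}, \ref{proposition:off-node} and \ref{proposition:double}, one of the following holds:
\begin{itemize}
\item $\mu_P\leqslant151$;
\item $\mu_P\leqslant156$, and the plane of $P$ has type $(3,1)$;
\item $\mu_P=162$, and the plane of $P$ has type $(4)$;
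\item $\mu_P\leqslant155$, and the quadric of $P$ is a cone with vertex in $L$.
\end{itemize}
In the last case, some plane through $L$ is tangent to the cone along a ruling, so it has type $(2,2)$ or $(4)$.
Since at least one tangent plane through $L$ exists, in all four cases we get $\delta_P(X)>\min_\Pi\delta_\Pi$.
This proves Theorem~\ref{theorem:main}.

\appendix

\section{Flags in the fibers of the del Pezzo fibrations}
\label{section:fibers}

Let $X$ be a model, and let $P$ be a smooth point of it. We apply \eqref{equation:AZ} with $G=S$ or $G=S'$.
Set $\bh=H\vert_G$, and let $\bff$ be the class of the conics in $G$, so that $\bff=H_2\vert_S$ or $\bff=H_1\vert_{S'}$.
For $t\in[0,1]$, set $D_t=t\bh+\bff$.

Suppose that $\Pi\cap C$ is finite and curvilinear. Then $S$ is the blow up of $\Pi$ along it, so $S$ is normal, and $D_t^2=t^2+4t$.
The graded pieces of $V_m$ with respect to $\ord_S$ are the parts of $\cR/(f,y_0)$ of degrees $mM-iH_1$.
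For $i\leqslant m$, we get $|mD_1|$. For $i=(2-t)m$, we get $|mD_t|+(i-m)R\vert_S$.

Suppose that $Q$ is irreducible and smooth at its points in $L$, and that $L\not\subset Q$.
Then $S'$ is the blow up of $Q$ along $Q\cap L$, so $S'$ is normal, and $D_t^2=2t^2+4t$.
The substitution $(z_0,z_1)\mapsto(Q_1,-Q_0)$ identifies $V_m$ with the part of degree $3mH+mH_1$ of the ideal $(Q_0,Q_1)^m$ in $\mathbb{C}[x_0,x_1,w,y_0,y_1]$.
Under this identification, $\ord_{S'}$ is the order $j$ of divisibility by $Q_0$.
For $j\leqslant m$, the graded piece is $|mD_1|$. For $j=\frac{3-t}{2}m$, it is $|mD_t|+(j-m)E\vert_{S'}$.

Accordingly, for a function $\varphi$ of $t$, we put
$$
\langle\varphi\rangle=24\varphi(1)+24\int_0^1\varphi(t)dt\ \ \text{if $G=S$},\qquad
\langle\varphi\rangle=24\varphi(1)+12\int_0^1\varphi(t)dt\ \ \text{if $G=S'$}.
$$
Integrating, we get $s(S)=134$ and $s(S')=109$. The means of $(\ord_S-m)_+$ and $(\ord_{S'}-m)_+$ are
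\begin{equation}
\label{equation:fixed}
\big\langle(1-t)(t^2+4t)\big\rangle=18\qquad\text{and}\qquad\Big\langle\frac{1-t}{2}(2t^2+4t)\Big\rangle=5,
\end{equation}
respectively. So the mean fixed part is $\Theta=18R\vert_S$ or $\Theta=5E\vert_{S'}$.

Let $\Gamma$ be as in (c), and let $D_t-v\Gamma=\cP(v)+\cN(v)$ be the Zariski decomposition.
Write the pull back of $\Theta$ as $\ord_\Gamma(\Theta)\Gamma+\widetilde{\Theta}$. By \cite[\S 1.7]{Book}, we have
\begin{align*}
b_2&=\Big\langle\int\cP(v)^2dv\Big\rangle+\ord_\Gamma(\Theta),\\
b_3(O)&=\Big\langle\int\big(\cP(v)\cdot\Gamma\big)\Big(\cP(v)\cdot\Gamma+2\,\ord_O\big(\cN(v)\vert_\Gamma\big)\Big)dv\Big\rangle+\ord_O\big(\widetilde{\Theta}\vert_\Gamma\big),
\end{align*}
where we integrate from $0$ to the pseudo-effective threshold.

\subsection{Smooth conics}

\begin{lemma}
\label{lemma:conic}
Suppose that $P$ is good and its conic is smooth. If $P\notin E$, then $\mu_P\leqslant146$.
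If $P\in E$, then $\mu_P\leqslant153$, and $\mu_P\leqslant148$ unless $Q$ is a cone whose ruling through $p$ is tangent to $C$.
\end{lemma}

\begin{proof}
If $P\notin E$, take $G=S$ and $\kappa=2$. If $P\in E$, so that $P\notin R$, take $G=S'$ and $\kappa=1$.
In both cases $\pi\vert_G$ is a local isomorphism onto $\Pi$ or $Q$ at $P$.
Let $\Gamma=\be$ be the exceptional curve of the blow up of $G$ at $P$, and let $\mathbf{c}\sim\bff-\be$ be the strict transform of the conic.
Set $J=\bh+\bff-2\be$. Then $J$ is nef, since $J=(\bh-\be)+\mathbf{c}$ and $J\cdot\mathbf{c}=0$. Moreover, $J^2>0$.

The class $\kappa J-\bff$ contains an effective divisor $B$.
For $G=S$, it comes from the four lines that join $p$ to the points of $\Pi\cap C$, counted with multiplicities.
For $G=S'$, it comes from the section of $Q$ by its tangent plane at $p$.
We have $B\cdot J=0$ and $B\cdot\be=2\kappa$. None of these lines is tangent to the conic at $p$, so $\mathbf{c}\cap\be\notin B$.
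It follows that $\cN(v)=(v-2t)_+\mathbf{c}+(v-t-1)_+B$ and
$$
\cP(v)=\left\{\begin{aligned}
&D_t-v\be&&\text{if }0\leqslant v\leqslant2t,\\
&tJ+(t+1-v)\bff&&\text{if }2t\leqslant v\leqslant t+1,\\
&\big(t-\kappa(v-t-1)\big)J&&\text{if }t+1\leqslant v\leqslant t+1+\tfrac t\kappa.
\end{aligned}\right.
$$
On these intervals, $\cP(v)\cdot\be$ equals $v$, $2t$ and $2(t-\kappa(v-t-1))$. The required integrals and their averages are:
\begin{center}
\renewcommand\arraystretch{1.5}
\begin{tabular}{|c||c|c||c|c|}
\hline
 & $G=S$ & $\langle\cdot\rangle$ & $G=S'$ & $\langle\cdot\rangle$\\ \hline\hline
$\int\cP^2dv$ & $\frac12t^3+5t^2+2t$ & $247$ & $2t^3+6t^2+2t$ & $282$\\ \hline
$\int(\cP\cdot\be)^2dv$ & $4t^2-\frac23t^3$ & $108$ & $4t^2$ & $112$\\ \hline
$2\int(v-2t)_+(\cP\cdot\be)dv$ & $\frac76t^3-3t^2+2t$ & $11$ & $\frac23t^3-2t^2+2t$ & $22$\\ \hline
$2\int(v-t-1)_+(\cP\cdot\be)dv$ & $\frac16t^3$ & $5$ & $\frac23t^3$ & $18$\\ \hline
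\end{tabular}
\end{center}
The curve $R\vert_S$ in the first case, and the curve $E\vert_{S'}$ in the second, is smooth near $P$.

If $G=S$, we get $b_2\leqslant247+18$ and $b_3(O)\leqslant108+\max\{11,4\cdot5\}+18=146$.
If $G=S'$, we get $b_2=287$ and $b_3(O)\leqslant112+\max\{22,2\cdot18\}+5=153$.
In the latter case, $b_3(O)>148$ only if $B\vert_\be=2O$ and $O$ is the tangent direction of $C$.
Since $A_G(\be)=2$, the assertion follows from \eqref{equation:AZ}.
\end{proof}

\subsection{Pairs of lines}

\begin{lemma}
\label{lemma:line}
Suppose that the conic of $P$ consists of distinct lines $\ell\ni p$ and $\ell'$ meeting at a point $o\notin C$.
If $P\in R$, assume that $P\notin E$ and that neither line is $L$. Then
$$
\mu_P\leqslant\max\Big\{146,\ 118+20\,\ord_p\big(Q_1\vert_\ell\big)+28\epsilon_o+18\epsilon_L\Big\},
$$
where $\epsilon_o=1$ if $p=o$, $\epsilon_L=1$ if $p\in L$, and these numbers are zero otherwise.
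\end{lemma}

\begin{proof}
Take $G=S$, and identify $\ell$ and $\ell'$ with the components of the fiber of $S\to\mathbb{P}^1$ through $P$.
They are $(-1)$-curves in the smooth locus of $S$. Take $\Gamma=\ell$.
The pull back of the line $\ell\subset\Pi$ is $\ell+B$, where $B$ is contracted by $\pi$ and disjoint from $\ell'$,
and $B\vert_\ell$ is the divisor of $Q_1\vert_\ell$.
The class $J=\bh+\ell'$ is nef and big, and $J\cdot\ell'=J\cdot B=0$.
Hence $\cN(v)=(v-t)_+\ell'+(v-1)_+B$ and
$$
\cP(v)=\left\{\begin{aligned}
&D_t-v\ell&&\text{if }0\leqslant v\leqslant t,\\
&tJ+(1-v)\bff&&\text{if }t\leqslant v\leqslant1,\\
&(t+1-v)J&&\text{if }1\leqslant v\leqslant t+1.
\end{aligned}\right.
$$
On these intervals, $\cP(v)\cdot\ell$ equals $t+v$, $2t$ and $2(t+1-v)$. So
\begin{align*}
\int\cP^2dv&=\tfrac13t^3+2t^2+2t,&\int(\cP\cdot\ell)^2dv&=4t^2-\tfrac13t^3,\\
2\int(v-t)_+(\cP\cdot\ell)dv&=\tfrac23t^3-2t^2+2t,&2\int(v-1)_+(\cP\cdot\ell)dv&=\tfrac23t^3.
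\end{align*}
The averages of these four functions are $146$, $118$, $28$ and $20$.
If $P\in R$, then $R\vert_S$ is transversal to $\ell$ at $P$. Now apply \eqref{equation:AZ}.
\end{proof}

\end{document}
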